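\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\Op}{\mathrm{Op}_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ch}{\mathsf c}
\newcommand{\sh}{\mathsf s}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}

\title[Spectrum and diffusion for the boundary time crystal]{Liouvillian spectrum and longtime diffusion for the boundary time crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

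\begin{document}

\begin{abstract}
We consider $N$ driven two-level atoms with collective decay, the model known as cooperative resonance fluorescence or as the boundary time crystal. Above threshold we determine all the eigenvalues of the Liouvillian with real part $O(1/N)$. We expand them and their eigenoperators to all orders in $1/N$, uniformly on the Bloch sphere. The evolution is close, for all times, to a rotation composed with an explicit diffusion run at speed $1/N$, and it mixes in a time of order $N$ without cutoff. Below threshold we show that the spectral gap has an explicit positive limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The particle system}
Let $V_N\simeq\mathbb C^{N+1}$ be the symmetric subspace of $(\mathbb C^2)^{\otimes N}$ and put $S=N/2$. The collective spin matrices on $V_N$ satisfy $[S_a,S_b]=i\epsilon_{abc}S_c$, and $S_\pm=S_x\pm iS_y$. The density matrix of $N$ atoms that are driven at resonance and decay through a common channel solves
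\begin{equation}\label{eq:model}
\partial_t\rho=\cL_N\rho:=-ir[S_x,\rho]+\frac1S\Big(S_-\rho S_+-\frac12\{S_+S_-,\rho\}\Big).
\end{equation}
The only parameter $r\ge0$ is the ratio of the drive to the decay rate. This equation has been studied in quantum optics since the 1970s \cite{DC,PL,Car}. Since \cite{Iem} it has been the standard example of a dissipative time crystal.

\subsection{The mean-field limit}
For product initial states and on bounded time intervals, the normalized spin converges as $N\to\infty$ to a solution $n=(n_x,n_y,n_z)\in\bS$ of
\begin{equation}\label{eq:mf}
\dot n_x=n_xn_z,\qquad \dot n_y=(n_y-r)n_z,\qquad \dot n_z=rn_y-1+n_z^2,
\end{equation}
see \cite{CL}. For $r<1$ this flow has the attracting fixed point $(0,r,-\sqrt{1-r^2})$. For $r>1$ it has no attractor. Apart from two centers, the sphere is then filled with closed orbits, which all have the same angular frequency
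\[
\Omega=\sqrt{r^2-1}.
\]

\subsection{Oscillations and large-time behavior}
At fixed $N$ the oscillations die out. The time crystal is therefore characterized in \cite{Iem} through the spectrum of $\cL_N$: the gap should close as $N\to\infty$, while the imaginary parts of the slow eigenvalues form equally spaced bands. Numerical diagonalization shows this behavior for $r>1$, and a gap that stays open for $r<1$. To our knowledge these two statements have not been proved for general $r$.

The most precise description so far is due to He and Duan \cite{HD}. By formal averaging they obtain a diffusion of the orbit label on the time scale $N$, whose eigenvalues match the slow real eigenvalues of $\cL_N$ computed numerically. They deduce that the Fano factor of the emitted light grows like $N^2$. They leave as an open problem a uniform expansion in $1/N$ that also controls the neighborhoods of the two centers, where the orbits shrink to points \cite[End Matter A]{HD}.

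We solve this problem, for the oscillating modes as well as the real ones, and we prove the spectral picture of \cite{Iem} for every $r\ne1$. Two difficulties have to be overcome. First, $\cL_N$ is not normal, so an approximate eigenvector need not lie near a true one, and a list of approximate eigenvectors does not exclude other slow modes. Second, \eqref{eq:mf} provides no contraction. Both are handled through an exact conjugation of the generator to the sum of a skew-adjoint operator and an explicit dissipation of size $1/N$.

\subsection{Related works}
The stationary state of \eqref{eq:model} was found in \cite{PL}, and its interpretation as a mixture of classical orbits goes back to \cite{DC,Car}. The eigenvalues have been computed to first order in the dissipation, that is for $r\to\infty$, in \cite{NS,NPN}. The Liouvillian is written as a hopping operator between irreducible tensors in \cite{NNSP}, and we use that basis too. Tindall \cite{Tin} constructs approximate eigenoperators with frequencies $k\Omega$, and observes numerically that true eigenvalues approach them. Below threshold, the harmonic approximation around the fixed point is standard in the physics literature, see \cite{BR}.

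For classical systems near an attracting cycle, the isochron phase performs a Brownian motion with drift on long time scales. This is proved in \cite{GPS} for small noise and in \cite{LP} for mean-field diffusions on the time scale $N$. We make the same choice of phase variable, but here it is coupled to a second slow variable. Our averaging over a periodic flow follows the method of Weinstein \cite{Wei}, and the smoothing estimate of Section~\ref{sec:dyn} follows Nash \cite{Nash}.

\section{Setting and main results}

\subsection{Reformulating the model}
The drive can be absorbed in the jump operator. With $L=S_-+irS$,
\begin{equation}\label{eq:L}
\cL_N\rho=\frac2N\Big(L\rho L^*-\frac12\{L^*L,\rho\}\Big),\qquad
\cL_N^*X=\frac1N\big(L^*[X,L]+[L^*,X]L\big).
\end{equation}
Observables evolve by $P_t=e^{t\cL_N^*}$, which is unital and completely positive, hence a contraction in operator norm. Since $\cL_N^*(X^*)=(\cL_N^*X)^*$, the operators $\cL_N$ and $\cL_N^*$ have the same spectrum. The gap $\Delta_N$ is the minimum of $-\re\lambda$ over this spectrum, after one copy of the eigenvalue $0$ has been removed.

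For $r>0$ the state $\rho_N\propto(L^*L)^{-1}$ is stationary. Put $\ell_N=L/S$. As $\|S_-\|\le S+\frac12$, for $r>1$ and $N$ large we have
\begin{equation}\label{eq:inv}
\|\ell_N\|+\|\ell_N^{-1}\|\le C,\qquad C^{-1}\le(N+1)\rho_N\le C .
\end{equation}
Constants $c,C>0$ never depend on $N$. The classical counterpart of $\ell_N$ is $\ell(n)=n_x-in_y+ir$, which does not vanish on $\bS$ when $r>1$.

\subsection{Matrices and functions on the sphere}
We equip $\mathrm{End}(V_N)$ with the scalar product $\langle X,Y\rangle=\tr(X^*Y)/(N+1)$ and the corresponding normalized Schatten norms $\|\cdot\|_p$. Thus $\|X\|_\infty$ is the operator norm, and $\|X\|_\infty\le\sqrt{N+1}\,\|X\|_2$. The maps
\[
J_aX=[S_a,X],\qquad A_aX=\{S_a,X\}
\]
are self-adjoint. We write $J_\pm=J_x\pm iJ_y$, and similarly $A_\pm$ and $n_\pm$.

Let $dn$ be the uniform probability on $\bS$. Let $\cH_l\subset L^2(\bS)$ be the space of spherical harmonics of degree $l$, with projection $\Pi_l$. There is a unique rotation-equivariant unitary map from $\mathrm{End}(V_N)$ onto $\bigoplus_{l\le N}\cH_l$ that sends each $S_+^l$ to a positive multiple of $n_+^l$. We identify the two spaces through this map. The $J_a$ become the usual angular momenta, and $J^2=-\Delta$. Operators on $\mathrm{End}(V_N)$ are extended by zero to $L^2(\bS)$.

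With $|n\rangle$ the spin coherent state in the direction $n$, define
\[
\Op(f)=(N+1)\int f(n)\,\kb{n}\,dn .
\]
This map is positive and unital, so $\|\Op(f)\|_\infty\le\|f\|_\infty$. For continuous $f$ we have $\langle n|\Op(f)|n\rangle\to f(n)$ uniformly, because $(N+1)(\frac{1+n\cdot n'}2)^N$ is an approximate identity. The following formulas are classical, and we prove them in Appendix~\ref{app}.

\begin{lemma}\label{lem:fuzzy}
With $b_l=\big((1+\frac1N)^2-\frac{l^2}{N^2}\big)_+^{1/2}$ and $t_l=\prod_{j=1}^l\big(\frac{N+1-j}{N+1+j}\big)^{1/2}$,
\[
\frac{A_a}N=\sum_{l\ge1}b_l\big(\Pi_ln_a\Pi_{l-1}+\Pi_{l-1}n_a\Pi_l\big),\qquad \Op=\sum_{l\le N}t_l\Pi_l .
\]
\end{lemma}

\subsection{Isochron coordinates and the averaged diffusion}\label{sec:A}
Let $r>1$. The conformal diffeomorphism of $\bS$
\begin{equation}\label{eq:Phi}
\Phi(n)=\frac{(\Omega n_x,\;rn_y-1,\;\Omega n_z)}{r-n_y}=:\big(u,\sqrt{1-u^2}\cos\phi,\sqrt{1-u^2}\sin\phi\big)
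\end{equation}
turns \eqref{eq:mf} into $\dot u=0$, $\dot\phi=\Omega$. These are the coordinates of \cite{HD}. The two centers are the points $u=\pm1$. Define
\begin{equation}\label{eq:A}
\cA=\frac{(\Omega^2+u^2)\,\Delta_{u,\phi}+(r^2+2)\,\partial_\phi^2}{2\Omega^2},\qquad
\Delta_{u,\phi}=\partial_u(1-u^2)\partial_u+\frac{\partial_\phi^2}{1-u^2}.
\end{equation}
Since $\Delta_{u,\phi}$ is the round Laplacian transported by $\Phi$, the operator $\cA$ is smooth and elliptic on the whole sphere. It commutes with $\partial_\phi$, and it is self-adjoint in $L^2(\nu)$ for the probability $\nu\propto du\,d\phi/(\Omega^2+u^2)$. Hence $L^2(\nu)$ has an orthonormal basis of smooth functions $F_{k,p}=f_{k,p}(u)e^{ik\phi}$, $k\in\mathbb Z$, $p\ge0$, with
\[
-\cA F_{k,p}=\mu_{k,p}F_{k,p},\qquad \mu_{k,0}<\mu_{k,1}<\cdots .
\]
The inequalities are strict because the equation for $f_{k,p}$ has a regular singular point at $u=1$ with exponents $\pm|k|/2$, so its bounded solutions form a space of dimension at most one. We have $\mu_{0,0}=0$ and $F_{0,0}=1$. As $\Omega^2\le\Omega^2+u^2\le r^2$, the min-max principle gives, with $l=|k|+p$,
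\begin{equation}\label{eq:mubounds}
\frac{\Omega^2\,l(l+1)+(r^2+2)k^2}{2\Omega^2}\le\mu_{k,p}\le\frac{r^2\,l(l+1)+(r^2+2)k^2}{2\Omega^2}.
\end{equation}
In particular $1\le\mu_{0,1}\le r^2/\Omega^2$, while $\mu_{k,p}\ge 3r^2/(2\Omega^2)$ for $k\neq0$. So $\mu_{0,1}$ is the smallest positive eigenvalue of $-\cA$.

\subsection{Main results}

\begin{theorem}\label{th:spec}
Let $r>1$, and let $\Lambda>0$ be different from all the $\mu_{k,p}$. For $N$ large, the spectrum of $\cL_N^*$ in $\{\re z\ge-\Lambda/N\}$ consists of exactly one algebraically simple eigenvalue $\lambda_{k,p}(N)$ for each pair $(k,p)$ with $\mu_{k,p}<\Lambda$, and
\begin{equation}\label{eq:main}
\lambda_{k,p}(N)=ik\Omega-\frac1N\Big(\mu_{k,p}+\frac{ik}\Omega\Big)+O(N^{-2}).
\end{equation}
In particular $\Delta_N=\mu_{0,1}/N+O(N^{-2})$.

Moreover, for each $(k,p)$ there are numbers $\lambda^{(j)}$ and functions $F^{(j)}\in C^\infty(\bS)$, with $F^{(0)}=F_{k,p}$, such that the following holds. For every $q\ge0$ there are eigenoperators $X_N$ for $\lambda_{k,p}(N)$ with
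\begin{equation}\label{eq:allorders}
\Big|\lambda_{k,p}(N)-\sum_{j\le q}\frac{\lambda^{(j)}}{N^j}\Big|+\Big\|X_N-\Op\Big(\sum_{j\le q}\frac{F^{(j)}}{N^j}\Big)\Big\|_\infty=O(N^{-q-1}).
\end{equation}
\end{theorem}

The next result concerns the dynamics. Introduce the classical Markov semigroup
\[
Q^N_t=\exp\Big(t\Big(\Omega-\frac1{N\Omega}\Big)\partial_\phi+\frac tN\cA\Big).
\]
Let $d_N(t)=\max_\rho\frac12\tr|e^{t\cL_N}\rho-\rho_N|$, where the maximum runs over all states. Let $d(\tau)=\max_n\|e^{\tau\cA}(n,\cdot)-\nu\|_{TV}$. The heat kernel of $\cA$ is smooth and positive, so $d$ is continuous on $(0,\infty)$ with values in $(0,1)$, and $d(\infty)=0$.

\begin{theorem}\label{th:dyn}
Let $r>1$. For every continuous $f$,
\begin{equation}\label{eq:unif}
\lim_{N\to\infty}\ \sup_{t\ge0}\big\|P_t\Op(f)-\Op(Q^N_tf)\big\|_\infty=0 .
\end{equation}
Moreover $d_N(N\tau)\to d(\tau)$ for every $\tau>0$. Thus the mixing time is of order $N$ and there is no cutoff.
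\end{theorem}

With $\cJ\rho=S^{-1}S_-\rho S_+$, the long-time Fano factor of the photon count is (see \cite{Lan})
\[
\mathfrak F_N=1+\frac2{\tr\cJ\rho_N}\int_0^\infty\Big(\tr\big(\cJ e^{t\cL_N}\cJ\rho_N\big)-(\tr\cJ\rho_N)^2\Big)dt .
\]
We obtain the law predicted in \cite{HD}.

\begin{corollary}\label{cor:fano}
Let $r>1$, $\beta(u)=r^2-r\Omega^2/\sqrt{\Omega^2+u^2}$ and $\beta_0=\beta-\nu(\beta)$. Then
\[
\lim_{N\to\infty}\frac{\mathfrak F_N}{S^2}=\frac4{\nu(\beta)}\big\langle\beta_0,(-\cA)^{-1}\beta_0\big\rangle_{L^2(\nu)}>0 .
\]
\end{corollary}

\begin{theorem}\label{th:sub}
If $0\le r<1$, then $\Delta_N\to\sqrt{1-r^2}$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item All the $F^{(j)}$ are smooth at $u=\pm1$, so there is no boundary layer at any order. On functions of $u$ alone, $\frac12\cA$ is the generator derived formally in \cite{HD}.
\item Every fixed mode other than the stationary one decays at a rate of order exactly $1/N$, for every $r>1$. As $r\to\infty$, both bounds in \eqref{eq:mubounds} tend to $\frac12(l(l+1)+k^2)$, the value given by perturbation theory in the dissipation.
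\item Our estimates are not uniform as $r\to1$, and we do not treat the critical point $r=1$.
\end{enumerate}
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:exact} gives the exact decomposition of the generator and deduces that slow modes form a compact family. Section~\ref{sec:avg} computes the averaged operator and builds approximate eigenvectors. Theorem~\ref{th:spec} is proved in Section~\ref{sec:spec}, and Theorem~\ref{th:dyn} and Corollary~\ref{cor:fano} in Section~\ref{sec:dyn}. In these four sections $r>1$ and $N$ is large. Section~\ref{sec:sub} is independent of them and proves Theorem~\ref{th:sub}.

\section{An exact decomposition}\label{sec:exact}

By \eqref{eq:inv}, the formula $\cL_N^*(Y\ell_N)=(G_NY)\ell_N$ defines an operator $G_N$ that is similar to $\cL_N^*$. This section leads to the following compactness property.

\begin{proposition}\label{prop:compact}
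Suppose that $\|Y_N\|_2=1$, $\re z_N\ge-C/N$ and $\|(G_N-z_N)Y_N\|_2\le C/N$. Then $(Y_N)$ is relatively compact in $L^2(\bS)$.
\end{proposition}

No bound on the imaginary part of $z_N$ is assumed. The starting point is an identity.

\begin{lemma}\label{lem:G}
With $D=J_+J_-$,
\begin{equation}\label{eq:G}
G_N=irJ_x+\frac1{2N}[J^2,A_z]-\frac1ND .
\end{equation}
The first two terms are skew-adjoint, so that
\begin{equation}\label{eq:energy}
\re\langle Y,G_NY\rangle=-\frac1N\|J_-Y\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $X=YL$ we have $[X,L]=-(J_-Y)L$. So \eqref{eq:L} gives $NG_NY=-L^*J_-Y+J_+(YL)$. Left multiplication by $L^*$ is $\frac12(A_++J_+-irN)$, and right multiplication by $L$ is $\frac12(A_--J_-+irN)$. Therefore
\[
NG_N=irNJ_x+\tfrac12(J_+A_--A_+J_-)-J_+J_- .
\]
Finally $J^2=J_+J_-+J_z^2-J_z$, $[J_z,A_z]=0$ and $[J_\pm,A_z]=\mp A_\pm$. Hence $[J^2,A_z]=J_+A_--A_+J_-$.
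\end{proof}

We write $T_N\sim\sum_jN^{-j}T^{(j)}$ if each $T^{(j)}$ preserves $C^\infty(\bS)$ and, for every smooth $g$ and every $q$,
\[
\Big\|T_Ng-\sum_{j\le q}N^{-j}T^{(j)}g\Big\|_2=O(N^{-q-1}).
\]
The numbers $b_l$ and $t_l$ of Lemma~\ref{lem:fuzzy} are bounded. As functions of $\varepsilon=1/N$, they are analytic and uniformly bounded in the disc $|\varepsilon|\le\frac14(l+1)^{-2}$. Their Taylor coefficients, and the constants in their Taylor remainders, thus grow polynomially in $l$. Since $\|\Pi_lg\|_2$ decays faster than any power of $l$, both $A_a/N$ and $\Op$ have such expansions. The leading terms are $n_a$ and the identity.

In particular, left and right multiplications by $S_a/S$ have expansions with leading term $n_a$. They are uniformly bounded, so they converge strongly to multiplication by $n_a$. By \eqref{eq:inv}, right multiplications by $\ell_N^{-1}$ and by $(\ell_N^*)^{-1}$ then converge strongly to multiplications by $1/\ell$ and $1/\bar\ell$.

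Define the skew-symmetric first order operators
\[
R_a=iJ_a,\qquad K_a=\tfrac12[J^2,n_a]=n_a-\nabla n_a\cdot\nabla,\qquad B=rR_x+K_z .
\]
The vector field in $B$ is that of \eqref{eq:mf}. Since $b_l=1+\frac1N+O(l^2/N^2)$, \eqref{eq:G} gives
\begin{equation}\label{eq:Gexp}
G_N\sim B+\frac1N(K_z-D)+\sum_{j\ge2}\frac{G^{(j)}}{N^j},\qquad
G_N^*\sim-B-\frac1N(K_z+D)+\cdots .
\end{equation}

The dissipation $D$ vanishes on all lowest weight vectors, so it is not coercive. We recover coercivity by using $X$ and $X^*$ together. Put $\cE(X)=\sum_ll\,\|\Pi_lX\|_2^2$. Since $J^2-J_z^2\ge l$ on $\cH_l$ and $J_+X=-(J_-X^*)^*$,
\begin{equation}\label{eq:coerc}
2\cE(X)\le\|J_-X\|_2^2+\|J_-X^*\|_2^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $X_N=Y_N\ell_N$ and $Y_N'=X_N^*\ell_N^{-1}$. Because $\cL_N^*$ commutes with taking adjoints, \eqref{eq:inv} gives $\|Y'_N\|_2\le C$ and $\|(G_N-\bar z_N)Y_N'\|_2\le C/N$. By \eqref{eq:energy}, $J_-Y_N$ and $J_-Y_N'$ are bounded in $L^2$. Now $S_-$ commutes with $\ell_N$, so $J_-X_N=(J_-Y_N)\ell_N$ and $J_-X_N^*=(J_-Y_N')\ell_N$. By \eqref{eq:coerc}, $\cE(X_N)$ is bounded, and $(X_N)$ is relatively compact. If $X_N\to X$ along a subsequence, then $Y_N=X_N\ell_N^{-1}\to X/\ell$.
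\end{proof}

\section{Averaging along the orbits}\label{sec:avg}

Put $g_{k,p}=F_{k,p}/\ell$ and $\lambda^0_{k,p}=ik\Omega-(\mu_{k,p}+ik/\Omega)/N$. We now construct approximate eigenvectors. Smooth functions are implicitly projected on $\bigoplus_{l\le N}\cH_l$, which costs $O(N^{-\infty})$.

\begin{proposition}\label{prop:quasi}
The functions $g_{k,p}$ form an orthogonal basis of $L^2(\bS)$. For each $(k,p)$ there are numbers $\lambda^{(j)}$ and smooth functions $g^{(j)}$, with $g^{(0)}=g_{k,p}$ and $\lambda^{(0)}+\lambda^{(1)}/N=\lambda^0_{k,p}$, such that for all $q$
\begin{equation}\label{eq:right}
\Big\|\Big(G_N-\sum_{j\le q}\frac{\lambda^{(j)}}{N^j}\Big)\sum_{j\le q}\frac{g^{(j)}}{N^j}\Big\|_2=O(N^{-q-1}).
\end{equation}
There are also $\tilde g_{k,p}=g_{k,p}+O(1/N)$ such that
\begin{equation}\label{eq:left}
\big\|\big(G_N^*-\overline{\lambda^0_{k,p}}\big)\tilde g_{k,p}\big\|_2=O(N^{-2}).
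\end{equation}
\end{proposition}

Let $\mathsf P_k$ be the orthogonal projection on $\ker(B-ik\Omega)$.

\begin{lemma}\label{lem:avg}
The measure $\nu$ is proportional to $|\ell|^{-2}dn$, and $B(F/\ell)=\Omega(\partial_\phi F)/\ell$ for smooth $F$. If $F=f(u)e^{ik\phi}$ is smooth on $\bS$, then
\[
\mathsf P_kK_z(F/\ell)=-\frac{ik}\Omega\,F/\ell,\qquad \mathsf P_kD(F/\ell)=-(\cA F)/\ell .
\]
\end{lemma}

\begin{proof}
The vector field $v_a=-\nabla n_a\cdot\nabla$ satisfies $v_an_b=n_an_b-\delta_{ab}$. From this one obtains
\[
[R_a,K_b]=-\epsilon_{abc}K_c,\quad [K_a,K_b]=\epsilon_{abc}R_c,\quad \sum_aR_a^2=\Delta,\quad\sum_aK_a^2=\Delta-1 .
\]
Choose $\eta$ with $\ch:=\cosh\eta=r/\Omega$ and $\sh:=\sinh\eta=1/\Omega$. The unitary operator $U=e^{\eta K_y}$ is given by
\[
(Ug)(n)=\frac{\Omega}{r-n_y}\,g(\Phi(n)).
\]
It commutes with $R_y$, and the commutation relations give
\[
U^{-1}R_xU=\ch R_x-\sh K_z,\quad U^{-1}K_zU=\ch K_z-\sh R_x,\quad U^{-1}R_zU=\ch R_z+\sh K_x .
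\]
Hence $U^{-1}BU=\Omega R_x$. After this conjugation, compressing to an eigenspace of $B$ amounts to averaging over the rotations $e^{\theta R_x}$. The average of $U^{-1}K_zU$ is $-\sh R_x$. Since $D=-R_x^2-R_y^2-iR_z$, the average $\bar D$ of $U^{-1}DU$ satisfies
\begin{align*}
2\bar D&=-2\ch^2R_x^2-\sh^2(K_y^2+K_z^2)-(R_y^2+R_z^2)-2i\sh K_x\\
&=-\ch^2\Delta-(2\ch^2-1)R_x^2+\sh^2(K_x^2+1)-2i\sh K_x .
\end{align*}
Use the cylindrical coordinates $(u,\phi)$ around the $x$-axis, and put $w=1-u^2$. Then $R_x=\partial_\phi$, $K_x=u-w\partial_u$ and $K_x^2+1=\partial_uw^2\partial_u+2u^2$. So
\[
2\bar D=-\partial_u\,w(1+\sh^2u^2)\,\partial_u+2i\sh w\,\partial_u+2\sh^2u^2-2i\sh u-\Big(\frac{\ch^2}w+2\ch^2-1\Big)\partial_\phi^2 .
\]
The function $g_*=(1-i\sh u)^{-1}$ satisfies $w(1+\sh^2u^2)g_*'=i\sh w(2g_*-1)$. It follows that $\bar Dg_*=0$, and then that
\[
2g_*^{-1}\bar D\,g_*=-(1+\sh^2u^2)\,\partial_uw\,\partial_u-\Big(\frac{\ch^2}w+2\ch^2-1\Big)\partial_\phi^2=-2\cA .
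\]
Finally $Ug_*=\Omega/(r-n_y-in_x)=i\Omega/\ell$. Thus $U(g_*F)=i\Omega\,(F\circ\Phi)/\ell$, and $|g_*|^2=(1+\sh^2u^2)^{-1}$ is proportional to the density of $\nu$. This proves all the claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quasi}]
The basis property follows from $\nu\propto|\ell|^{-2}dn$. The operators
\[
\frac1{2\pi}\int_0^{2\pi}e^{\theta(B/\Omega-ik)}d\theta,\qquad \frac1{2\pi\Omega}\int_0^{2\pi}\theta\, e^{\theta(B/\Omega-ik)}d\theta
\]
are respectively $\mathsf P_k$ and, on $\ker\mathsf P_k$, the inverse of $B-ik\Omega$. Both preserve $C^\infty(\bS)$. By \eqref{eq:Gexp}, with $G^{(1)}=K_z-D$, it is enough for \eqref{eq:right} to solve
\begin{equation}\label{eq:RS}
(B-ik\Omega)g^{(j)}+\sum_{h=1}^j\big(G^{(h)}-\lambda^{(h)}\big)g^{(j-h)}=0,\qquad j\ge1 .
\end{equation}
For $j=1$, the projection of \eqref{eq:RS} by $\mathsf P_k$ holds by Lemma~\ref{lem:avg}, and the remaining part determines $(1-\mathsf P_k)g^{(1)}$.

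Let $j\ge2$. Suppose that $\lambda^{(1)},\dots,\lambda^{(j-1)}$, $g^{(0)},\dots,g^{(j-2)}$ and $(1-\mathsf P_k)g^{(j-1)}$ are known. Write $\mathsf P_kg^{(j-1)}=F/\ell$. The projection of \eqref{eq:RS} reads
\[
(\cA+\mu_{k,p})F=\lambda^{(j)}F_{k,p}+H,
\]
where $H$ is a known smooth function with $\partial_\phi H=ikH$. Choose $\lambda^{(j)}$ so that the right side is orthogonal to $F_{k,p}$. The eigenvalue $\mu_{k,p}$ is simple in this sector and $\cA$ is elliptic, so there is a smooth solution $F$ in the sector. The remaining part of \eqref{eq:RS} then determines $(1-\mathsf P_k)g^{(j)}$.

The step $j=1$, applied to the expansion of $G_N^*$, gives \eqref{eq:left}.
\end{proof}

\section{Proof of Theorem \ref{th:spec}}\label{sec:spec}

By \eqref{eq:left}, for every $(k,p)$, every $z\in\mathbb C$ and every unit vector $Y$,
\begin{equation}\label{eq:pair}
(z-\lambda^0_{k,p})\langle\tilde g_{k,p},Y\rangle=-\langle\tilde g_{k,p},(G_N-z)Y\rangle+O(N^{-2}).
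\end{equation}

\medskip\noindent\textbf{Step 1: a resolvent bound.}
Fix $\Lambda,\delta>0$. We claim that, for $N$ large,
\begin{equation}\label{eq:res}
\|(z-G_N)^{-1}\|\le CN\quad\text{if }\re z\ge-\frac\Lambda N\text{ and }\inf_{k,p}|z-\lambda^0_{k,p}|\ge\frac\delta N .
\end{equation}
Otherwise, along a subsequence, there are such points $z_N$ and unit vectors $Y_N$ with $N\|(G_N-z_N)Y_N\|_2\to0$. By Proposition~\ref{prop:compact} we may assume that $Y_N$ converges to a unit vector $Y$. Choose $(k,p)$ with $\langle g_{k,p},Y\rangle\ne0$. Then \eqref{eq:pair} gives $N|z_N-\lambda^0_{k,p}|\to0$, a contradiction.

Only finitely many $\mu_{k,p}$ lie below $\Lambda+1$, and those with the same $k$ are distinct. So for $\delta$ small and $N$ large, the discs of radius $2\delta/N$ around the corresponding $\lambda^0_{k,p}$ are disjoint and do not meet the line $\re z=-\Lambda/N$. By \eqref{eq:res}, all the eigenvalues with $\re z\ge-\Lambda/N$ lie within $\delta/N$ of some $\lambda^0_{k,p}$ with $\mu_{k,p}<\Lambda$. Fix such a pair. Let $\mathcal P$ be the Riesz projection of $G_N$ for the circle $|z-\lambda^0_{k,p}|=\delta/N$. By \eqref{eq:res}, $\|\mathcal P\|\le C$.

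\medskip\noindent\textbf{Step 2: existence.}
Let $q\ge1$. Denote by $\hat\lambda$ and $\hat g$ the two sums in \eqref{eq:right}, and put $e=(G_N-\hat\lambda)\hat g$. Then
\[
(z-G_N)^{-1}\hat g=\frac{\hat g+(z-G_N)^{-1}e}{z-\hat\lambda}.
\]
Integrating over the circle gives
\begin{equation}\label{eq:Pg}
\mathcal P\hat g=\hat g+O(N\|e\|_2)=\hat g+O(N^{-q}).
\end{equation}
In particular $\mathcal P\neq0$.

\medskip\noindent\textbf{Step 3: simplicity.}
Suppose that $\mathcal P$ has rank at least two along a subsequence. Schur's triangularization gives orthonormal vectors $Y_1,Y_2$ with
\[
G_NY_1=z_1Y_1,\qquad G_NY_2=z_2Y_2+\zeta Y_1,
\]
where $z_1,z_2$ lie inside the circle. By \eqref{eq:energy}, the Hermitian part of this $2\times2$ matrix is nonpositive. Hence $|\zeta|^2\le4\re z_1\re z_2=O(N^{-2})$. Proposition~\ref{prop:compact} now applies to $Y_1$ and to $Y_2$, and we may assume that they converge to orthonormal limits.

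Let $(k',p')\ne(k,p)$. Then $N|z_i-\lambda^0_{k',p'}|$ is bounded below. So \eqref{eq:pair} gives first $\langle \tilde g_{k',p'},Y_1\rangle\to0$. The right side of \eqref{eq:pair} for $Y_2$ is then $o(1/N)$, and $\langle\tilde g_{k',p'},Y_2\rangle\to0$ as well. Both limits are therefore multiples of $g_{k,p}$, which is impossible.

\medskip\noindent\textbf{Step 4: the expansions.}
Let $\lambda_{k,p}(N)$ be the unique eigenvalue inside the circle. From $(\lambda_{k,p}(N)-\hat\lambda)\mathcal P\hat g=\mathcal Pe$ and \eqref{eq:Pg} we get $\lambda_{k,p}(N)=\hat\lambda+O(N^{-q-1})$. This proves \eqref{eq:main} and the first half of \eqref{eq:allorders}.

For the second half, use \eqref{eq:Pg} at order $q+2$, and set $X_N=(\mathcal P\hat g)\ell_N$. Right multiplication by $\ell_N$ is bounded and has an expansion with leading term $\ell$. So, up to $O(N^{-q-2})$ in $L^2$, $X_N$ is a polynomial in $1/N$ with smooth coefficients and leading term $F_{k,p}$. The expansion of $\Op$ starts with the identity, and can be inverted term by term. This yields smooth functions $F^{(j)}$, independent of $q$, with
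\[
\Big\|X_N-\Op\Big(\sum_{j\le q+1}N^{-j}F^{(j)}\Big)\Big\|_2=O(N^{-q-2}).
\]
Passing to the operator norm costs a factor $\sqrt{N+1}$, and the term $j=q+1$ has operator norm $O(N^{-q-1})$. This gives \eqref{eq:allorders}. The formula for $\Delta_N$ follows from the end of Section~\ref{sec:A}. \qed

\section{Long time dynamics}\label{sec:dyn}

To treat arbitrary initial states we need a smoothing estimate on the time scale $N$.

\begin{proposition}\label{prop:ultra}
For every $\tau>0$ there is $C_\tau$ such that $\|P_{N\tau}X\|_\infty\le C_\tau\|X\|_2$ for all $X$ and all large $N$.
\end{proposition}

\begin{proof}
Let $X$ be Hermitian. Put $X_\tau=P_{N\tau}X$ and $e(\tau)=\|X_\tau\ell_N^{-1}\|_2^2$, which is comparable to $\|X_\tau\|_2^2$. By \eqref{eq:energy} and \eqref{eq:coerc},
\begin{equation}\label{eq:decay}
e'(\tau)\le-c\,\cE(X_\tau).
\end{equation}
Suppose that $\|X\|_1\le1$. By \eqref{eq:inv} and the stationarity of $\rho_N$ we have $e^{t\cL_N}1\le C$. Splitting $X$ into positive and negative parts gives $\|X_\tau\|_1\le C$.

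Next, every matrix $T\in\cH_l$ satisfies $\|T\|_\infty\le2(l+1)\|T\|_2$. If $2l(l+1)>N+1$, this follows from $\|T\|_\infty\le\sqrt{N+1}\|T\|_2$. Otherwise $t_l\ge t_l^2\ge1-\frac{l(l+1)}{N+1}\ge\frac12$. Then $T=t_l^{-1}\Op(y)$, where $y$ is the corresponding spherical harmonic, and $\|y\|_\infty\le\sqrt{2l+1}\,\|y\|_2$.

By duality $\|\Pi_lX_\tau\|_2\le C(l+1)$. So, for every integer $m\ge1$,
\[
\|X_\tau\|_2^2\le Cm^3+m^{-1}\cE(X_\tau).
\]
Optimizing in $m$, we get $e'\le-c\,e^{4/3}$ as long as $e$ exceeds a fixed constant. Hence $e(\tau)\le C(1+\tau^{-3})$. Taking real and imaginary parts, we conclude that $P_{N\tau}$ is bounded from $\|\cdot\|_1$ to $\|\cdot\|_2$, uniformly in $N$.

It remains to transfer this bound to $e^{N\tau\cL_N}$. The map $\rho\mapsto\sigma=\ell_N\rho\,\ell_N^*$ conjugates $\cL_N$ to $\sigma\mapsto\frac2N(L\sigma L^*-\frac12\{LL^*,\sigma\})$. This is $\cL_N^*$ with $L$ replaced by $L^*$. The rotation by $\pi$ around the $y$-axis sends $L^*$ to $-L$. So $\cL_N$ and $\cL_N^*$ are conjugate by a map that is uniformly bounded, together with its inverse, in every Schatten norm. Thus $e^{N\tau\cL_N}$ is also bounded from $\|\cdot\|_1$ to $\|\cdot\|_2$, and the claim follows by duality.
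\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dyn}]
The maps $P_t$, $Q^N_t$ and $\Op$ are contractions in the uniform norms. By elliptic regularity, the span of the $F_{k,p}$ is dense in $C(\bS)$. So it suffices to prove \eqref{eq:unif} for $f=F_{k,p}$, the case $F_{0,0}=1$ being trivial. By \eqref{eq:allorders} with $q=0$,
\[
P_t\Op(f)=e^{t\lambda_{k,p}(N)}\Op(f)+O(1/N),
\]
uniformly in $t$. Also $Q_t^Nf=e^{t\lambda^0_{k,p}}f$, and $|e^{t\lambda_{k,p}(N)}-e^{t\lambda_{k,p}^0}|\le CtN^{-2}e^{-ct/N}\le C/N$. This proves \eqref{eq:unif}. Testing against $\rho_N$ and letting $t\to\infty$ shows that $\tr(\rho_N\Op(f))\to\nu(f)$ for continuous $f$.

By duality,
\[
2d_N(t)=\sup_{X=X^*,\,\|X\|_\infty\le1}\|P_tX-\tr(\rho_NX)\|_\infty,\qquad
2d(\tau)=\sup_{|f|\le1}\|e^{\tau\cA}f-\nu(f)\|_\infty ,
\]
where $f$ is real and continuous. The function $Q^N_{N\tau}f$ is a rotation in $\phi$ of $e^{\tau\cA}f$. These rotations form a compact subset of $C(\bS)$, on which $\|\Op(\cdot)\|_\infty$ converges uniformly to the supremum norm. Taking $X=\Op(f)$ in \eqref{eq:unif} gives $\liminf d_N(N\tau)\ge d(\tau)$.

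For the upper bound, let $X_N$ be Hermitian with $\|X_N\|_\infty\le1$, and let $0<\varepsilon<\tau$. By \eqref{eq:decay} there is $s_N\le N\varepsilon$ with $\cE(P_{s_N}X_N)\le C/\varepsilon$. Along a subsequence, $P_{s_N}X_N$ converges in $L^2$ to some $f$. Pairing with $\Op(\chi)$, for continuous $\chi\ge0$, shows that $-1\le f\le1$.

Given $\delta>0$, choose a continuous $f'$ with $-1\le f'\le1$ and $\|f-f'\|_2<\delta$. For $N$ large we have $\|P_{s_N}X_N-\Op(f')\|_2<\delta$. We apply $P_{N(\tau-\varepsilon)}$, and then the contraction $P_{N\varepsilon-s_N}$. Proposition~\ref{prop:ultra} and \eqref{eq:unif} give
\[
\limsup\|P_{N\tau}X_N-\tr(\rho_NX_N)\|_\infty\le2d(\tau-\varepsilon)+2C_{\tau-\varepsilon}\,\delta
\]
along the subsequence. We conclude by letting $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Put $I_N=S_+S_-/S^2$, $\bar I_N=\tr(\rho_NI_N)$, $\sigma_N=S_-\rho_NS_+/S^2$ and $I=n_x^2+n_y^2$. Then
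\[
\frac{\mathfrak F_N-1}{S^2}=\frac4{\bar I_N}\int_0^\infty\tr\big(\sigma_NP_{N\tau}(I_N-\bar I_N)\big)\,d\tau .
\]
By Theorem~\ref{th:dyn} there is $\tau_0$ with $d_N(N\tau_0)\le\frac14$ for large $N$. Iterating this bound shows that the integrand is $O(e^{-c\tau})$, uniformly in $N$.

Lemma~\ref{lem:fuzzy} gives $\|I_N-\Op(I)\|_2=O(1/N)$, so this difference tends to zero in operator norm. By the strong convergences noted in Section~\ref{sec:exact}, $(N+1)\sigma_N\to I\,d\nu/dn$ in $L^2$. With \eqref{eq:unif}, the integrand equals $\Psi\big(\tau,(N\Omega-\Omega^{-1})\tau\big)+o(1)$, where
\[
\Psi(\tau,\theta)=\nu\big(I\,e^{\theta\partial_\phi}e^{\tau\cA}(I-\nu(I))\big).
\]
This function is continuous, periodic in $\theta$, and exponentially small in $\tau$. In the limit it may be replaced by its mean over $\theta$, which replaces $I$ by its mean over $\phi$.

Averaging the last equation of \eqref{eq:mf} over an orbit shows that $I$ and $rn_y$ have the same mean. By \eqref{eq:Phi}, $r-n_y=\Omega^2/(r+\sqrt{1-u^2}\cos\phi)$, whose mean is $\Omega^2/\sqrt{\Omega^2+u^2}$. The mean of $I$ is therefore $\beta$, and integration in $\tau$ gives the result.
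\end{proof}

\section{The gap below threshold}\label{sec:sub}

Let $0\le r<1$ and $\gamma=\sqrt{1-r^2}$. We rotate the spin towards the attracting fixed point by setting
\[
S_1=S_x,\qquad S_2=-\gamma S_y-rS_z,\qquad S_3=rS_y-\gamma S_z .
\]
We work in the standard eigenbasis $|m\rangle$, $0\le m\le N$, of $\hat m=S-S_3$. Then $L=S_1+i\gamma S_2+ir\hat m$. Put $M=\hat m+1$ and $H=L^*L$. Let $h_0\le h_1\le\dots\le h_N$ be the eigenvalues of $H$, let $\psi$ be a unit eigenvector for $h_0$, and put $Q=1-\kb{\psi}$. On matrices $\sigma=Q\sigma Q$ define
\[
\cK\sigma=\frac2N\Big(QL\sigma L^*Q-\frac12\{H,\sigma\}\Big).
\]
This operator generates a positive semigroup. Theorem~\ref{th:sub} will follow from the next statement.

\begin{proposition}\label{prop:K}
We have $h_0\le Ce^{-cN}$ and $h_1/N\to\gamma$. For every $\varepsilon\in(0,\gamma)$ and $N$ large, $\|e^{t\cK}\|\le CN^2e^{-2(\gamma-\varepsilon)t}$ on matrices equipped with the operator norm.
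\end{proposition}

\begin{lemma}\label{lem:Lyap}
We have $\cL_N(M^{-2})\le-2\gamma M^{-2}+CM^{-3}$ and $H\ge\gamma N-CNM^{-1}$.
\end{lemma}

\begin{proof}
Write $T\equiv T'$ if $T-T'$ has bounded bandwidth and its entries in row $m$ are $O(N/(m+1))$. A Hermitian matrix $T\equiv0$ lies between $-CNM^{-1}$ and $CNM^{-1}$.

The matrices $L$ and $L'=[M,L]=-\gamma S_1-iS_2$ are tridiagonal, with entries $O(\sqrt{N(m+1)})$. With $E=L'M^{-1}$ we have the identity
\begin{equation}\label{eq:MLM}
\frac N2\,M\cL_N(M^{-2})M=(L+E)(L+E)^*-H-\frac12M^{-1}[M,[M,H]]M^{-1}.
\end{equation}
The last term is $\equiv0$, and so is $EE^*$. Also $EL^*\equiv M^{-1/2}L'L^*M^{-1/2}$.

Now use $S_1^2+S_2^2=\hat m(S+S_3)+S$ and $S_z=-rS_2-\gamma S_3$. Up to a tridiagonal matrix with entries $O(N)$, which comes from commutators,
\[
L'L^*+LL'^*=-2\gamma(S_1^2+S_2^2)-r\{\hat m,S_2\}=\{\hat m,S_z-\gamma S\}.
\]
Therefore $EL^*+LE^*\equiv2S_z-\gamma N$. Since $LL^*=H-2S_z$, we get $(L+E)(L+E)^*\equiv H-\gamma N$. The first inequality follows from \eqref{eq:MLM}. The second follows from $(L+E)(L+E)^*\ge0$.
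\end{proof}

We embed $V_N$ in $\ell^2(\mathbb N_0)$ through the basis $|m\rangle$, and we truncate sequences without changing their names. Let $\mathcal S$ be the space of rapidly decreasing sequences, with the norms $\|M^jv\|$, and let $a$ be the annihilation operator. For $v\in\mathcal S$ we have, in $\mathcal S$,
\begin{equation}\label{eq:HP}
\frac{Lv}{\sqrt N}\to\sqrt\gamma\,bv,\qquad\frac{L^*v}{\sqrt N}\to\sqrt\gamma\,b^*v,\qquad b=\frac{(1+\gamma)a+(1-\gamma)a^*}{2\sqrt\gamma}.
\end{equation}
The same holds if $v$ is replaced by a sequence converging to it in $\mathcal S$. In the Hermite representation, $\mathcal S$ is the Schwartz space and $b=(x+\gamma\partial_x)/\sqrt{2\gamma}$. The orthonormal eigenvectors $e_k$ of $b^*b$ are thus dilated Hermite functions. They span a dense subspace of $\mathcal S$, and $be_k=\sqrt k\,e_{k-1}$.

\begin{lemma}\label{lem:dark}
We have $h_0\le Ce^{-cN}$. With a suitable choice of phase, $\psi\to e_0$ in $\mathcal S$.
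\end{lemma}

\begin{proof}
If $r=0$ then $h_0=0$. If $r>0$, the entries of $L^{-1}$ in the eigenbasis of $S_z$ have modulus $(rS)^{-j-1}$ times a product of $j$ consecutive coefficients of $S_-$. At least $cN$ consecutive coefficients exceed $(1+r)S/2>rS$. So $\|L^{-1}\|\ge ce^{cN}$, which is the first claim.

For each integer $j\ge1$ it follows that
\[
\|LM^j\psi\|\le\|[L,M^j]\psi\|+o(1)\le C_j\sqrt N\,\|M^{j-1/2}\psi\| .
\]
The second inequality of Lemma~\ref{lem:Lyap}, applied to $M^j\psi$, then gives $\|M^j\psi\|\le C_j\|M^{j-1/2}\psi\|$. By interpolation $\|M^j\psi\|$ is bounded, so the vectors $\psi$ form a relatively compact subset of $\mathcal S$. By \eqref{eq:HP}, every limit point is a unit vector in $\ker b=\mathbb Ce_0$.
\end{proof}

Let $\cL^0_N$ be the generator \eqref{eq:L} with $L$ replaced by $LQ$. Lemma~\ref{lem:dark} gives $\|\cL_N-\cL_N^0\|\le Ce^{-cN}$. Since $Q$ commutes with $H$,
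\begin{equation}\label{eq:block}
Q(\cL^0_N\rho)Q=\cK(Q\rho Q)\quad\text{for all }\rho .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Put $\pi_k=\kb{e_k}$. On $\ell^2$ the operator $M^{-1}$ is compact, and the vectors $Me_k$ span a dense subspace. So for every $\delta>0$ there are $k_0$ and $C_\delta$ such that $M^{-1}\le\delta+C_\delta\sum_{k\le k_0}M\pi_kM$. With Lemma~\ref{lem:Lyap}, we obtain $k_0$ and $C_1$ such that
\[
\cL_N(M^{-2})\le-(2\gamma-\varepsilon)M^{-2}+C_1\sum_{k=0}^{k_0}\pi_k .
\]
By \eqref{eq:HP}, for each fixed $k$,
\[
\cL_N\pi_k\le2\gamma k(\pi_{k-1}-\pi_k)+o(1)M^{-2}.
\]
Set $c_{k_0+1}=0$. Choose $c_{k_0},\dots,c_1>0$ successively so that
\[
C_1+2\gamma(k+1)c_{k+1}-2\gamma kc_k\le-2(\gamma-\varepsilon)c_k .
\]
This is possible because $k\ge1$. Then $Z=M^{-2}+\sum_{k=1}^{k_0}c_k\pi_k$ satisfies
\[
\cL_NZ\le-2(\gamma-\varepsilon)Z-(\varepsilon-o(1))M^{-2}+C\pi_0 .
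\]
Since $M^{-2}\ge(N+1)^{-2}$, the same inequality holds for $\cL_N^0$. Moreover $Qe_0=Q(e_0-\psi)$, so that
\[
Q\pi_0Q\le\|M(e_0-\psi)\|^2\,QM^{-2}Q=o(1)\,QM^{-2}Q .
\]
By \eqref{eq:block}, for $N$ large the matrix $Z'=QZQ$ satisfies
\begin{equation}\label{eq:super}
\cK Z'\le-2(\gamma-\varepsilon)Z',\qquad(N+1)^{-2}Q\le Z'\le CQ .
\end{equation}
As $e^{t\cK}$ is positive, this gives the bound on its norm.

Evaluate \eqref{eq:super} on an eigenvector of $H$ for $h_1$ that is orthogonal to $\psi$, and drop the nonnegative term $QLZ'L^*Q$. We get $h_1/N\ge\gamma-\varepsilon$. Finally $He_1/N\to\gamma e_1$ by \eqref{eq:HP}, so $H/N$ has an eigenvalue tending to $\gamma$. Hence $h_1/N\to\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
By \eqref{eq:block}, the subspace $\{\rho:Q\rho Q=0\}$ is invariant under $\cL^0_N$, and the induced operator on the quotient is $\cK$. On this subspace $\cL_N^0\rho=-\frac1N\{HQ,\rho\}$. This operator is self-adjoint, with spectrum
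\[
\Sigma=\{0\}\cup\{-h_i/N:1\le i\le N\},
\]
and the eigenvalue $0$ is simple.

Apply Proposition~\ref{prop:K} with $\varepsilon=\gamma/8$. The triangular structure shows that the resolvent of $\cL_N^0$ is bounded by a power of $N$ on the set
\[
\{z:\re z\ge-3\gamma/2,\ \operatorname{dist}(z,\Sigma)\ge N^{-2}\}.
\]
Since $\cL_N-\cL_N^0$ is exponentially small, no operator on the segment from $\cL_N^0$ to $\cL_N$ has an eigenvalue in this set.

The connected components of the $N^{-2}$-neighborhood of $\Sigma$ have diameter $O(1/N)$. Along the segment, the number of eigenvalues is constant in each component contained in $\{\re z>-3\gamma/2\}$. So the component of $0$ contains only the simple eigenvalue $0$ of $\cL_N$, and the component of $-h_1/N$ contains at least one eigenvalue. All nonzero eigenvalues have real part at most $-h_1/N+N^{-2}$. Hence $\Delta_N=h_1/N+O(1/N)\to\gamma$.
\end{proof}

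\appendix
\section{Spin matrices and spherical harmonics}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:fuzzy}]
The matrices $S_+^l$, $0\le l\le N$, are the highest weight vectors of $\mathrm{End}(V_N)$. The identity $\sum_j\binom{j+l}l\binom{N-j}l=\binom{N+l+1}{2l+1}$ and a beta integral give
\begin{equation}\label{eq:norms}
\|S_+^l\|_2^2=\frac{(l!)^2\,(N+l+1)!}{(2l+1)!\,(N-l)!\,(N+1)},\qquad\|n_+^l\|_2^2=\frac{4^l(l!)^2}{(2l+1)!}.
\end{equation}
The triples $(A_a)$, $(n_a)$ and $(J_a)$ are vector operators. By the Wigner--Eckart theorem, $\Pi_{l'}A_a\Pi_l$ vanishes for $|l-l'|>1$. It is a multiple of $\Pi_{l'}n_a\Pi_l$ for $l'=l\pm1$, and a multiple of $J_a\Pi_l$ for $l'=l$. The multiples do not depend on $a$.

Left and right multiplications commute and have the same Casimir, so $\sum_aJ_aA_a=0$. Hence the diagonal blocks vanish. To find the block from $l-1$ to $l$, compare $A_+S_+^{l-1}=2S_+^l$ with $n_+\cdot n_+^{l-1}=n_+^l$. By \eqref{eq:norms}, the multiple is
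\[
2\,\frac{\|S_+^l\|_2\,\|n_+^{l-1}\|_2}{\|S_+^{l-1}\|_2\,\|n_+^l\|_2}=\sqrt{(N+1)^2-l^2}=Nb_l .
\]
The block from $l$ to $l-1$ follows by self-adjointness.

The map $\Op$ is equivariant, so it is a scalar on each $\cH_l$, and it vanishes there for $l>N$. Its adjoint is $X\mapsto\langle n|X|n\rangle$. Since $|n\rangle$ is a product state,
\[
\langle n|S_+^l|n\rangle=\frac{N!}{(N-l)!}\Big(\frac{n_+}2\Big)^l .
\]
By \eqref{eq:norms}, the scalar is positive and its square is $\frac{N!\,(N+1)!}{(N-l)!\,(N+l+1)!}=t_l^2$.
\end{proof}

\end{document}
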